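# A short proof of the sharp bound for planar (n,m)-cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandopadhyay, Sen and Taruni proved that a planar $(n,m)$-complete graph has at most $3p^2+p+1$ vertices, where $p=2n+m\ne1$. Their argument treats $p\ge3$, and relies on long earlier case analyses both for $p=2$ and for some configurations with $p\ge 3$. We give one short proof for all $p\ge2$. Apart from elementary planarity, it uses only the Goddard–Henning domination theorem, which the earlier proof also uses.

## 1. Introduction

An *$(n,m)$-graph* is a simple graph in which each adjacency is either an arc of one of $n$ types or an edge of one of $m$ types. Homomorphisms preserve adjacencies, types and directions. An $(n,m)$-graph is *$(n,m)$-complete* if it has no homomorphism to an $(n,m)$-graph with fewer vertices.

**Theorem** (Bandopadhyay, Sen and Taruni [1]). *Let $(n,m)\neq(0,1)$ and $p=2n+m$. A planar $(n,m)$-complete graph has at most $3p^2+p+1$ vertices, and this bound is attained.*

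**Previous work.** For $(n,m)=(1,0)$, Klostermeyer and MacGillivray [4] proved the bound 36 and conjectured 15. Sen proved their conjecture, and Nandy, Sen and Sopena [5] reproved it and described the extremal graphs. The case $(0,2)$ is in Sen's thesis [6]. Bensmail, Duffy and Sen [2] gave the general construction, proved the upper bound $9p^2+2p+2$, and conjectured the theorem.

The only full proof I know is that of [1]. It quotes the two cases with $p=2$ from [5] and [6], the first of which alone takes about 17 pages. For $p\ge3$ it imports parts of the case analysis of [5] and the outerplanar theorem of [2], and adds a further case analysis.

**What is new.** The proof below covers all $p\ge 2$, including the bound 15, and uses none of those results. There are two main simplifications.

* A lemma about six neighbours of a vertex (Lemma 2) gives the outerplanar bound together with its equality case. One $K_{3,3}$ then excludes vertices with fewer than two non-neighbours, and with them the degenerate cases of [1].
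* The same lemma shows that a counterexample without $K_{2,5}$ has maximum degree at most $5p$. This replaces the analysis of dominating pairs with few common neighbours. It finishes the proof at once for $p\ge3$, and leaves two short crossing arguments for $p=2$.

Some ingredients are borrowed, and all of them are proved here. The construction, the bound $3p+1$ and Lemma 1(c) appear in [2]. The sectors, the contraction behind inequality (1), and the count using the set $E$ in Step 2 follow [1].

We quote one result, which is needed only in the last step.

**Goddard–Henning theorem** [3]. *With the exception of one graph on nine vertices, every planar graph of diameter two has a dominating set of at most two vertices.*

## 2. Reformulation and sharpness

The case $p=0$ is trivial, so let $p\ge2$. Viewed from a vertex $w$, an adjacency is of one of $p$ kinds. Thus $w$ *colours* its neighbours with $p$ colours. The neighbours of a given colour form a *class* of $w$. Two vertices *see* each other if they are adjacent, or if some common neighbour $w$ colours them differently. In the latter case they see each other *through* $w$.

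Two vertices that see each other have distinct images under every homomorphism, and two that do not can be identified. So an $(n,m)$-graph is $(n,m)$-complete exactly when its vertices pairwise see each other [2].

Given an $(n,m)$-complete graph $F$, let $F^+$ consist of $p$ disjoint copies of $F$ and a new vertex whose classes are these copies. Then $F^+$ is $(n,m)$-complete. Let $P$ be a three-vertex path whose middle vertex colours the ends differently. Then $P^+$ is outerplanar, so $P^{++}$ is planar. It has $p(3p+1)+1$ vertices, which proves sharpness.

## 3. Three lemmas

In this section $G$ is any plane graph in which every vertex colours its neighbours with $p\ge2$ colours. A path is *short* if it has length at most two. We say that $u$ *reaches* $v$ if a short path joins them, and does so *through* $w$ if $w$ is the middle vertex of that path. A vertex *dominates* a set if it is adjacent to all its members. The Jordan curve theorem gives the following fact.

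**(X)** If $u_1,u_2,u_3,u_4$ are neighbours of $x$ in this cyclic order, then in $G-x$ every $u_1$–$u_3$ path meets every $u_2$–$u_4$ path.

Suppose $x$ and $y$ have $k\ge5$ common neighbours $c_0,\dots,c_{k-1}$, in cyclic order around $x$, with indices modulo $k$. The paths $xc_iy$ divide the plane into $k$ regions. The *sector* $S_i$ is the set of vertices inside the region bounded by $xc_iyc_{i+1}$. Call two vertices *close* if they reach each other in $G-x-y$.

**Lemma 1.**

(a) *A vertex of $S_i$ is close to no $c_j$ other than $c_{i-1},c_i,c_{i+1},c_{i+2}$. If it is close to $c_{i-1}$, it is adjacent to $c_i$. If it is close to $c_{i+2}$, it is adjacent to $c_{i+1}$.*

(b) *If vertices in different sectors are close, then the sectors are consecutive and both vertices are adjacent to the $c_j$ between them.*

(c) *If $k\ge6$, at most three of the $c_j$ are pairwise close.*

*Proof.* Every edge of $G-x-y$ has both ends in some $S_i\cup\{c_i,c_{i+1}\}$. This gives (a) and (b), and shows that close vertices $c_i,c_j$ are at most two steps apart in the cyclic order. So for $k\ge6$, a pairwise close set containing $c_0$ contains at most one of $c_{-2},c_1$, at most one of $c_{-1},c_2$, and no other $c_j$. ∎

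**Lemma 2.** *Let $R$ be a set of six neighbours of $x$ that pairwise reach each other in $G-x$. Suppose no vertex of $G-x$ has five neighbours in $R$. Then $R$ can be numbered $v_1,\dots,v_6$ around $x$ so that $v_1v_2\cdots v_6$ is a cycle with chords $v_1v_3$ and $v_1v_5$. This cycle separates $x$ from every vertex outside $R$ that reaches all of $R$ in $G-x$.*

*Proof.* Number $R$ around $x$, and take all paths in $G-x$. Short paths joining the three pairs $v_i,v_{i+3}$ pairwise meet, by (X). If there is no edge of the form $v_iv_{i+2}$, none of these paths has its middle in $R$. They then share a middle vertex, which dominates $R$, a contradiction.

So assume that $v_1v_3$ is an edge. By (X), each of $v_4,v_5,v_6$ reaches $v_2$ through $v_1$ or $v_3$. By symmetry $v_5$ does so through $v_1$, giving the edges $v_1v_5$ and $v_1v_2$. Now (X) forbids $v_3v_6$, so $v_1v_6$ is an edge. Since $v_1$ already has four neighbours in $R$, it is not adjacent to $v_4$. Hence $v_4$ reaches $v_2$ through $v_3$, and likewise reaches $v_6$ through $v_5$. This gives the cycle and its two chords. By (X) and the absence of $v_1v_4$, no chord ends at $v_2$, $v_4$ or $v_6$.

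A vertex $u\ne x$ on the same side of the cycle as $x$ lies inside some triangle $xv_iv_{i+1}$. One of $v_{i+3},v_{i+4}$ has even index, so it is adjacent to neither $v_i$ nor $v_{i+1}$. Thus $u$ does not reach it. ∎

**Lemma 3.** *Let $R$ be a set of neighbours of $x$ that pairwise see each other in $G-x$. Then $|R|\le3p+1$. If equality holds, $R$ contains a vertex $w$, called its hub, such that*

* *$w$ is adjacent to every other vertex that reaches all of $R$ in $G-x$, and*
* *$w$ gives each colour to exactly three vertices of $R\setminus\{w\}$.*

*Proof.* Assume $|R|\ge3p+1\ge7$, and pick six vertices of $R$. A cycle on these six cannot separate a seventh from its neighbour $x$. So by Lemma 2, some $w\neq x$ has five neighbours in $R$.

Apply Lemma 1 with $y=w$. By part (a), every vertex other than $w$ that reaches those five in $G-x$ is adjacent to $w$. In particular $w$ dominates $R\setminus\{w\}$, so $k\ge6$. Vertices of $R\setminus\{w\}$ that receive the same colour from $w$ are pairwise close. By part (c) there are at most three of each colour. The bound and the equality statement follow. ∎

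## 4. The upper bound

Suppose that $G$ is a plane graph whose vertices pairwise see each other, and that its number of vertices satisfies
$$|G|\ge3p^2+p+2\ge16.$$
Lemma 3 applies to every class of every vertex. Call a class *full* if it has $3p+1$ members. We do not count a vertex among its own non-neighbours.

Whenever a pair $x,y$ has been chosen, we write
$$C=N(x)\cap N(y),\qquad A=N(x)\setminus N[y],\qquad B=N(y)\setminus N[x],\qquad k=|C|.$$
Every vertex of $A$ reaches every vertex of $B$ in $G-x-y$.

### Step 1. Every vertex has at least two non-neighbours

Suppose $x$ has at most one. Then $\deg x\ge|G|-2\ge p(3p+1)$. So all classes of $x$ are full, and $x$ has exactly one non-neighbour $b$. Let $w,w'$ be the hubs of two classes. Both are adjacent to $b$.

The class containing $w$ has three vertices $t_1,t_2,t_3$ to which $w$ gives the same colour as it gives $b$. No two of $b,t_1,t_2,t_3$ see each other through $x$ or $w$. Number the $t_i$ so that $w,t_1,t_2,t_3$ occur in this order around $x$. The triangle $xwt_2$ separates $t_1$ from $t_3$, and separates $b$ from one of them. Hence $t_2$ is adjacent to $t_1$, $t_3$ and $b$. Now $\{x,w,t_2\}$ and $\{t_1,t_3,b\}$, together with the path $xw'b$, form a subdivided $K_{3,3}$, a contradiction.

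### Step 2. No two vertices have five common neighbours

Suppose some two do. If some vertex has a full class, let $x$ be that vertex and $y$ the hub, so that $k\ge6$. Otherwise choose $x,y$ to maximise $k$, so that $k\ge 5$.

By Lemma 1(a), $\{x,y\}$ is a dominating set, so $|G|=2+k+|A|+|B|$. Moreover $|A|,|B|\ge2$. For the first choice this follows from Step 1, because $xy$ is an edge. For the second, all degrees are at most $3p^2$, so every vertex has at least three non-neighbours.

We need two observations. Both also hold with $A$ and $B$ interchanged.

**(P)** *Two vertices $c,c'\in C$ have at most one common neighbour in $A$. In particular, at most one vertex of $C$ dominates $A$.*

Two such neighbours $a,a'$ would give a subdivided $K_{3,3}$ on $\{x,c,c'\}$ and $\{y,a,a'\}$, with $x$ joined to $y$ through a third vertex of $C$.

**(Q)** *If $c\in C$ has three neighbours in $A$ that lie in one sector, then $c$ dominates $B$.*

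Name them so that $c,a_1,a_2,a_3,c'$ occur in this order around $x$, where $c$ and $c'$ bound the sector. The triangle $xca_3$ separates $a_2$ from the connected set $\{c',y\}\cup B$, so $a_2$ has no neighbour in $B$. The triangle $xca_2$ likewise separates $a_1$ from $B$. So every vertex of $B$ reaches $a_1$ through $c$.

**The position of $A\cup B$.** Suppose two distinct non-consecutive sectors are nonempty. By Lemma 1(b) we may assume that both lie in $A$. Then $B$ lies in the unique sector consecutive to both, and both vertices of $C$ bounding that sector dominate $B$. This contradicts (P). So we may assume that the nonempty sectors are $S_1,\dots,S_{h-1}$, where $h\in\{2,3\}$.

Split $A$ into $r$ nonempty *parts* by the colours given by $x$, and $B$ into $s$ nonempty parts by the colours given by $y$. By symmetry assume $r\ge s$. Take parts $A'\subseteq A$ and $B'\subseteq B$. Since $c_0$ has no neighbour in $A\cup B$, the vertices of $A'\cup B'$ pairwise see each other in $G-\{x,c_0,y\}$. Contracting the path $xc_0y$ and applying Lemma 3 gives
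$$|A'|+|B'|\le3p+1,\qquad\text{and hence}\qquad |A|+|B|\le r(3p+1).\tag{1}$$

Let $E$ be the set of vertices of $C$ that receive from $x$ the colour of a part of $A$, or from $y$ the colour of a part of $B$. Such a vertex is close to every vertex of that part. By Lemma 1(a), $E\subseteq\{c_0,\dots,c_{h+1}\}$, so $|E|\le5$. Also, if $c_0\in E$ then its part lies in $S_1$ and is dominated by $c_1$. If $c_{h+1}\in E$ then its part lies in $S_{h-1}$ and is dominated by $c_h$.

**Case $r=p$.** Here $E=C$, so $k=5$ and $h=3$. Thus $c_1$ dominates a part $A'\subseteq S_1$ of $A$, and $c_3$ dominates a part $A''\subseteq S_2$ of $A$. By Lemma 1(b), $c_2$ dominates $B$. Since $k=5$, the pair $x,y$ was chosen to maximise $k$, so $|B|\le5$.

By (P) and (Q), $|A'|,|A''|\le2$. By symmetry assume that $B$ meets $S_1$. Then $c_2$ also dominates $A''$, so $|A''|=1$ by (P). Each other part of $A$ has at most $3p$ vertices, by (1). This gives the contradiction
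$$|G|\le2+5+5+3+3p(p-2)\le3p^2+p+1.$$

**Case $r\le p-1$.** If $k=5$, then (1) gives $|G|\le7+(p-1)(3p+1)\le3p^2+p$. So $k\ge6$. Vertices of $C$ that receive the same pair of colours from $x$ and $y$ are pairwise close, so Lemma 1(c) gives
$$|C\setminus E|\le3(p-r)(p-s).$$
If $s\ge2$, then
$$|G|\le7+3(p-r)(p-2)+r(3p+1)=3p^2-6p+7(r+1)\le3p^2+p.$$
So $s=1$. Now (1) gives $|A|+|B|\le r(3p+1-|B|)+|B|\le r(3p-1)+2$, and therefore
$$|G|\le2+|E|+3(p-r)(p-1)+r(3p-1)+2\le3p^2-p+2+|E|.$$
Hence $|E|\ge2p$. This forces $p=2$, $r=1$ and $|E|\ge4$, and the only parts are $A$ and $B$.

If $h=2$, then $c_0,c_3\in E$. By (P), one of $c_1,c_2$ dominates $A$ and the other dominates $B$. Then (P) and (Q) give $|A|=|B|=2$, so $|G|\le2+4+3+4=13$, a contradiction.

If $h=3$, we may assume by symmetry that $c_0\in E$ and that $c_1$ dominates $A\subseteq S_1$. Then $B$ meets $S_2$, so $c_2$ also dominates $A$. This contradicts (P).

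### Step 3. Every vertex has degree at most $5p$

Suppose $\deg x>5p\ge10$. Then some class of $x$ contains a set $R$ of six vertices. By Step 2, Lemma 2 applies to $R$. Let $b$ be a non-neighbour of $x$. The hexagon separates $b$ from $x$, and hence so does one of the cycles
$$v_1v_2v_3,\qquad v_1v_3v_4v_5,\qquad v_1v_5v_6.$$
The set $N(x)\setminus R$ has at least five vertices, and each reaches $b$ through a vertex of that cycle.

However, $v_1,\dots,v_6$ have at least $4,2,3,2,3,2$ neighbours in $R$, respectively. By Step 2 they have at most $0,2,1,2,1,2$ neighbours in $N(x)\setminus R$. The totals on the three cycles are $3$, $4$ and $3$, a contradiction.

### Step 4. Conclusion

By the Goddard–Henning theorem, $G$ has a dominating pair $x,y$. Their closed neighbourhoods intersect, so Step 3 gives $|G|\le10p+1$. **This proves the theorem for $p\ge3$.**

Let $p=2$. Since $|G|\ge16$, Step 3 shows that every vertex has at least five non-neighbours.

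**Case 1: some dominating pair $x,y$ is adjacent.** Then $|A|,|B|\ge5$. Contract $xy$, and choose $a_1,\dots,a_5\in A$ and $b_1,\dots,b_5\in B$ in the cyclic order $a_1,\dots,a_5,b_1,\dots,b_5$ around the new vertex. Take short $a_i$–$b_i$ paths in $G-x-y$. They pairwise meet, by (X).

Their ten ends are distinct, so the middle of one path is an end of at most one other. Meetings of this kind account for at most five of the ten pairs of paths. Hence two of the paths have the same middle $z$. Every other path contains $z$, since otherwise its middle would be an end of both of these two. So $z$ is the middle of at least four paths. By symmetry assume that $z$ is adjacent to $y$. Then $y$ and four of the $a_i$ are common neighbours of $x$ and $z$, contrary to Step 2.

**Case 2: no dominating pair is adjacent.** Then $|A|,|B|\ge4$ and $1\le k\le4$. Fix any $c\in C$. List $A$ and $B$ so that $c,a_1,\dots,a_q$ is clockwise around $x$ and $c,b_1,\dots,b_t$ is clockwise around $y$.

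*(i) Within each of $A$ and $B$, only consecutively numbered vertices can be adjacent.*

Suppose $a_ia_l$ is an edge and $i<j<l$. The triangle $xa_ia_l$ separates $a_j$ from $c$, and hence from $y$. It contains no neighbour of $y$, so $a_j$ does not reach $y$, a contradiction. The argument for $B$ is the same.

*(ii) No vertex $z\notin\{c,y\}$ is adjacent to both $b_1$ and $b_t$.*

By (i), such a vertex $z$ lies in $A\cup C$. The cycle $yb_1zb_t$ separates $b_2,\dots,b_{t-1}$ from $c$, and hence from $x$. These vertices must reach $x$ through $z$, so $z$ dominates $B$. If $z\in C$, then $x,z$ is an adjacent dominating pair. So $z\in A$.

By (i), some $a\in A\setminus\{z\}$ is not adjacent to $z$. The same cycle separates $a$ from $b_2$ and $b_{t-1}$. By (i), $a$ must reach them through $b_1$ and $b_t$, respectively. The previous paragraph, applied to $a$, now shows that $a$ dominates $B$. This is impossible, since $a$ is separated from $b_2$.

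*(iii) The vertex $c$ has at most two non-neighbours in $A$ and, by symmetry, at most two in $B$.*

Otherwise it has non-neighbours $a_i,a_l$ with $l\ge i+2$. Short $a_i$–$b_1$ and $a_l$–$b_t$ paths avoid $x$, $c$ and $y$. They meet, by (X) after contracting $xcy$. Neither $a_ia_l$ nor $b_1b_t$ is an edge, so the middle of one path is not an end of the other. They therefore share their middle, contrary to (ii).

Statement (iii) holds for every $c\in C$. Since $c$ has at least five non-neighbours, $k\ge2$. By (iii), any two vertices of $C$ have at least $|A|+|B|-8\ge6-k$ common neighbours in $A\cup B$. If $k\le3$, these together with $x$ and $y$ contradict Step 2. If $k=4$, take two vertices of $C$ that are opposite in the cyclic order around $x$. The 4-cycle through $x$, $y$ and the other two separates them, so they have no common neighbour in $A\cup B$. This contradiction completes the proof. ∎
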